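\documentclass[letterpaper,prb,aps,amsmath,onecolumn,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A note on Lee-Yang zeros and the positivity of monomer-dimer virial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every virial coefficient of the monomer-dimer system on 2 rows is positive. Previously this was known with at most finitely many exceptions. We prove the same for a family of connected periodic lattices of coordination number 3 in every dimension. On an arbitrary lattice of large coordination number $q$ we show that the first $\frac1{27}q^{1/3}\ln q$ coefficients are positive, and that this order is optimal up to the constant. On such lattices we also improve the known lower bound on the inverse compressibility by a factor which tends to $1+2\rho$ at fixed dimer density $\rho$, and this factor is exact.
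\end{abstract}

\maketitle

\section{Introduction}

The Lee-Yang (L-Y) zeros of the grand canonical partition function (GPF) determine the equation of state of a lattice gas \cite{LY}. For the monomer-dimer (MD) system on any graph they lie on the negative fugacity axis \cite{HL}. Lebowitz and Scaramazza \cite{LS} deduced from this the bound
\begin{equation}
\frac{dp}{d\rho}\ge\frac1{1-\rho/\rho_m},
\label{old}
\end{equation}
where $p$ is the pressure, $\rho$ the density and $\rho_m$ its maximal value. They also proved that the MD system on 2 rows has at most finitely many negative virial coefficients. They checked the first 200 numerically and conjectured that none is negative.

That question is a case of the conjecture of Butera, Federbush and Pernici \cite{BFP} that the MD virial coefficients are positive on every infinite regular lattice. This holds for the chain and the Bethe lattices, whose coefficients are known in closed form, and it has been verified through order 20 on all hypercubic lattices \cite{BFP}. Later work concerns formulas for coefficients of bounded order, and finite differences of bounded order on random graphs \cite{Fed}. For large coordination number $q$, Kahn and Kim \cite{KK} found the asymptotic mean and variance of the dimer number at fugacity 1, and Frenkel \cite{Fr} showed that the rescaled roots of the matching polynomial approach the semicircle law.

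Here we prove the conjecture of \cite{LS} (Theorem~\ref{Tladder}), by writing each virial coefficient as an integral over the L-Y zeros. We then obtain positivity to all orders on periodic lattices in every dimension (Theorem~\ref{Tnet}); we know of no earlier example in dimension two or more. For arbitrary $q$-regular lattices we determine, up to a constant factor, the order to which positivity is guaranteed: it is $q^{1/3}\ln q$ (Theorem~\ref{Torder}). The estimate behind this also sharpens \eref{old} (Theorem~\ref{Tq}). We do not settle positivity to all orders on $\mathbb Z^d$ itself for $d\ge2$.

\section{General properties of the monomer-dimer zeros}

Let $\Lambda$ be a finite simple graph in which each site has $q\ge2$ neighbors. The GPF is a sum over dimer configurations $M$,
\begin{equation}
\Xi(z,\Lambda)=\sum_M z^{|M|}=\prod_\alpha(1+\eta_\alpha z),\qquad 0<\eta_\alpha\le4(q-1),
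\end{equation}
and $p=|\Lambda|^{-1}\ln\Xi$, $\rho=z\,dp/dz$. We work with the fraction $x=2\rho$ of covered sites.

We use the following facts \cite{HL,Godsil,ACH}. The probability that a site $v$ is uncovered equals $\int(1+\eta z)^{-1}d\nu_v(\eta)$, where $\nu_v$ is a probability measure on $[0,4(q-1)]$ whose $j$-th moment depends only on the ball of radius $j$ about $v$. If $\nu$ is the average of the $\nu_v$, then
\begin{equation}
x=\int\frac{\eta z}{1+\eta z}\,d\nu(\eta)=\int\frac{\eta}{u+\eta}\,d\nu(\eta),\qquad u=\frac1z .
\label{xnu}
\end{equation}
For a periodic lattice we take the thermodynamic limit along tori. The moments of $\nu$ then stabilize, so $\nu$ converges and \eref{xnu} persists. By \eref{xnu}, if $\eta\,d\nu$ is supported in $[a,b]$, then $x$ is analytic and nonzero for finite $u\notin[-b,-a]$. Also $x=qz+O(z^2)$.

Write the virial expansion as $p=\sum_{j\ge1}B_j\rho^j$. It is convenient to expand the inverse compressibility instead:
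\begin{equation}
\frac{dp}{d\rho}=x\,\frac{d\ln z}{dx}=\sum_{k\ge0}c_kx^k,\qquad c_k=\frac{k+1}{2^k}B_{k+1},\qquad c_0=1.
\label{ck}
\end{equation}
Cauchy's formula gives
\begin{equation}
c_k=\frac1{2\pi i}\oint x(z)^{-k}\,\frac{dz}z ,
\label{cauchy}
\end{equation}
on a small loop about $z=0$. Each $c_k$ depends on finitely many moments of $\nu$, so it has the same value on a periodic lattice as on any sufficiently large torus.

Suppose now that $\nu$ is supported in $[a,b]$ with $a>0$. Then $x=1$ at $u=0$, and moving the contour in the $u$ plane gives
\begin{equation}
c_k=1+\frac1{2\pi i}\oint_\gamma x^{-k}\,\frac{du}u ,
\label{gap}
\end{equation}
where $\gamma$ encircles $[-b,-a]$ counterclockwise and leaves $0$ outside. The signs of the virial coefficients are thus controlled by the size of $|x|$ on the L-Y zeros.

We shall twice need the basic convergence result for polymer expansions \cite{KP}, in the following form. Consider a multigraph with $V$ vertices and at most $\Delta$ edges or loops at each. Give each set $F$ of edges a weight $\zeta(F)$ which factorizes over the connected components of $F$, with $\zeta(\emptyset)=1$ and $|\zeta(F)|\le\epsilon^{|F|}$. There are constants $\epsilon_0>0$ and $C$, depending only on $\Delta$, such that for $\epsilon\le\epsilon_0$
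\begin{equation}
\sum_F\zeta(F)=e^{W},\qquad |W|\le C\epsilon V,
\label{polymer}
\end{equation}
and $W$ is analytic in any parameter on which the weights depend analytically.

\section{Results for large coordination number}
\label{large}

\begin{theorem}\label{Tq}
On every $q$-regular finite graph or periodic lattice,
\begin{equation}
|c_k-2|\le\frac{35k}{q\delta}\Bigl(1-\frac{5\delta}4\Bigr)^{-k-1}
\qquad\text{for }k\ge1,\quad 7q^{-1/3}\le\delta<\frac45 .
\label{ckq}
\end{equation}
Moreover, for $0\le x\le1-14q^{-1/3}$,
\begin{equation}
\left|\frac{dp}{d\rho}-\frac{1+x}{1-x}\right|\le\frac{500\,x}{q(1-x)^3}.
\label{new}
\end{equation}
\end{theorem}

When $\rho_m=1/2$ the right side of \eref{old} is $1/(1-x)$. The lower bound in \eref{new} is larger than this for all $x>0$ in the stated range, and it is exact as $q\to\infty$.

It suffices to treat a finite graph. Our starting point is the recursion of \cite{HL}, which was also used in \cite{KK}. For positive fugacity, bounds on the total influence of a site, like \eref{infl} below, appear in \cite{AASV}. The continuity argument that follows is modeled on proofs of local semicircle laws for random matrices \cite{ESY}.

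Parametrize the fugacity by
\begin{equation}
qz=\frac{s}{(1-s)^2},\qquad |s|<1,\qquad \delta=1-|s| .
\label{szmap}
\end{equation}
This maps the unit disk conformally onto the $qz$ plane cut along $(-\infty,-1/4]$, and that region contains no L-Y zeros. Write $s=\omega^2$ with $\re\omega>0$; the negative $s$-axis will be included by continuity. Put $h=\omega^{-1}-\omega$, so that $qz=h^{-2}$ and $\re h=\delta\re\omega/|s|>0$.

For an induced subgraph $\Gamma$ of $\Lambda$, let $Z_\Gamma$ be the partition function with weight $1/q$ for each dimer and weight $h_v$ for a monomer at $v$. The ratios $g_v^\Gamma=Z_{\Gamma-v}/Z_\Gamma=\partial\ln Z_\Gamma/\partial h_v$ satisfy
\begin{equation}
\frac1{g_v^\Gamma}=h_v+\frac1q\sum_{w\in\Gamma,\ w\sim v}g_w^{\Gamma-v}.
\label{rec}
\end{equation}
By induction on $|\Gamma|$, they have positive real part when all the $h_v$ do. From now on we set $h_v=h$ after taking derivatives. We claim that
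\begin{equation}
\sum_{w}\left|\frac{\partial g_v^\Gamma}{\partial h_w}\right|\le\frac{\re g_v^\Gamma}{\re h}.
\label{infl}
\end{equation}
Indeed, differentiate \eref{rec} and assume the claim for $\Gamma-v$. The left side is then at most
\[
|g_v^\Gamma|^2\Bigl(1+\frac1q\sum_{w\sim v}\frac{\re g_w^{\Gamma-v}}{\re h}\Bigr)
=\frac{|g_v^\Gamma|^2\re(1/g_v^\Gamma)}{\re h},
\]
which equals the right side.

Write $g_v=g_v^\Lambda$ and $\chi_v=\re g_v/\re h$, and let $(Dg)_v$ be the average of $g$ over the neighbors of $v$. Since $g_w^{\Lambda-v}-g_w=\partial\ln g_v/\partial h_w$, Eqs.~(\ref{rec}) and (\ref{infl}) give
\begin{equation}
\frac1{g_v}=h+(Dg)_v+e_v,\qquad |e_v|\le\frac{\chi_v}{q|g_v|}\le\frac1{q\re h}.
\label{self}
\end{equation}
In terms of $\eps_v=g_v/\omega-1$ this reads
\begin{equation}
\eps_v+s(D\eps)_v=\frac{\eps_v^2}{1+\eps_v}-\omega e_v,\qquad
|\omega e_v|\le\frac{\chi_v}{q|1+\eps_v|}.
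\label{epseq}
\end{equation}
The probability that $v$ is uncovered is $hg_v=(1-s)(1+\eps_v)$. Hence $\eps_v$ is analytic in $|s|<1$ and vanishes at $s=0$, and
\begin{equation}
x=s-(1-s)\bar\eps,
\label{xs}
\end{equation}
where the bar denotes the average over sites.

Let $E(\delta)$ be the maximum of $|\eps_v|$ over $v$ and $|s|=1-\delta$. Suppose that $E(\delta)\le\delta/4$. We first show that, on this circle,
\begin{equation}
\chi_v\le21/\delta .
\label{chi}
\end{equation}
Write $\omega=re^{i\theta}$. If $\cos\theta\ge\delta/4$, then $\re g_v\le2r\cos\theta$ and $\re h=\delta\cos\theta/r$, so $\chi_v\le2/\delta$. For the other angles we use the measure $\nu_v$. It gives $g_v=\int d\mu_v(\psi)/(h-2i\cos\psi)$ for a probability measure $\mu_v$ on $[0,\pi]$, and therefore
\begin{equation}
\chi_v=r^2\int\frac{d\mu_v(\psi)}{|1-i\omega e^{i\psi}|^2\,|1-i\omega e^{-i\psi}|^2}.
\end{equation}
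Both moduli in the denominator are at least $1-r\ge\delta/2$. Moving $\omega$ along its circle to the nearest point with $\cos\theta=\delta/4$ displaces it by at most $\pi\delta/8$, and so multiplies each modulus by at most $1+\pi/4$. Thus $\chi_v\le2(1+\pi/4)^4/\delta$, which proves \eref{chi}.

Since $D$ is an average, the maximum over $v$ of $|\eps_v+s(D\eps)_v|$ is at least $\delta\max_v|\eps_v|$. Eqs.~(\ref{epseq}) and (\ref{chi}) now yield
\begin{equation}
\delta E\le\frac43\Bigl(E^2+\frac{21}{q\delta}\Bigr)\le\frac{\delta E}3+\frac{28}{q\delta},
\qquad\text{so}\qquad E\le\frac{42}{q\delta^2}.
\label{Ebound}
\end{equation}
For $\delta\ge7q^{-1/3}$ the last quantity is less than $\delta/8$. As $E$ is continuous and $E(1)=0$, it can never reach $\delta/4$ in this range. Eqs.~(\ref{chi}) and (\ref{Ebound}) therefore hold for all $\delta\ge7q^{-1/3}$.

Because $\Lambda$ is regular, $\overline{D\eps}=\bar\eps$. Averaging \eref{epseq} and using $E^2\le(\delta/8)\cdot42/(q\delta^2)$, we get $|1+s||\bar\eps|\le35/(q\delta)$. By \eref{xs},
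\begin{equation}
|x-s|\le\frac{35}{q\delta}\left|\frac{1-s}{1+s}\right|\le\frac{70}{q\delta^2}<\frac\delta4,
\qquad \delta\ge7q^{-1/3}.
\label{xest}
\end{equation}

Now take the contour in \eref{cauchy} to be $|s|=1-\delta$, on which $dz/z=\frac{1+s}{1-s}\,ds/s$. If $x$ is replaced by $s$, the integral equals 2 for $k\ge1$. Since $|x^{-k}-s^{-k}|\le k|x-s|(1-5\delta/4)^{-k-1}$, the first inequality in \eref{xest} gives \eref{ckq}.

Finally, \eref{xest} shows that every $x$ in the range of \eref{new} is attained at some $z\ge0$, and $p$ is real analytic in $\rho$ there. Choose $\delta=(1-x)/2$ in \eref{ckq}, multiply by $x^k$ and sum over $k$. The result is $\frac{70}{q(1-x)}\cdot\frac{64x}{9(1-x)^2}$, which proves \eref{new}.

\section{The virial expansion}

\subsection{The 2-row lattice}
\label{tworow}

\begin{theorem}\label{Tladder}
For the MD system on 2 rows, $0.03<c_k<1.97$ for all $k\ge0$. In particular $B_j>0$ for every $j$.
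\end{theorem}

The transfer matrix calculation of \cite{LS} gives $p=\frac12\ln\lambda$, where $\lambda$ is the root of $\lambda^3-(1+2z)\lambda^2-z\lambda+z^3=0$ that tends to 1 as $z\to0$. With $y=\lambda/z$ this becomes
\begin{equation}
u=y-3+\frac1y+\frac2{y+1},\qquad
x=1-\frac{u}{y\,u'(y)}=\frac{3y^3-3y-2}{y^4+2y^3-2y^2-2y-1}.
\label{uy}
\end{equation}
In Appendix~\ref{appA} we show that $\nu$ is supported in an interval $[a,b]$ with $0.06<a<b<8$, that $1/x$ is continuous up to each side of the cut $[-b,-a]$, and that
\begin{equation}
|x(-U\pm i0)|^2\ge1+\frac U{16},\qquad a\le U\le b .
\label{key}
\end{equation}
Collapsing $\gamma$ onto the cut in \eref{gap}, we obtain
\begin{equation}
c_k=1+\frac1\pi\int_a^b\im\bigl[x(-U+i0)^{-k}\bigr]\,\frac{dU}U .
\end{equation}
Put $\epsilon=0.06/16$. For $k\ge16$, \eref{key} gives
\begin{equation}
\pi|c_k-1|\le\int_\epsilon^\infty\frac{dt}{t(1+t)^8}
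=\ln\Bigl(1+\frac1\epsilon\Bigr)-\sum_{j=1}^7\frac1{j(1+\epsilon)^j}<5.590-2.566<0.97\,\pi .
\end{equation}

Fifteen coefficients remain. With $t=1/y$, \eref{uy} gives $dz/z=dt/(t(1-x))$. By \eref{cauchy}, $c_k-c_{k-1}$ is then the constant term of $x^{-k}$ as a series in $t$, that is,
\begin{equation}
c_k-c_{k-1}=[t^k]\left(\frac{1+2t-2t^2-2t^3-t^4}{3-3t^2-2t^3}\right)^k .
\end{equation}
Thus $c_1=5/3$, $c_2=17/9$, $c_3=49/27$, and to three decimals
\begin{center}
\begin{tabular}{c|cccccc}
$k$&4&5&6&7&8&9\\
$c_k$&\ 1.658\ &\ 1.543\ &\ 1.474\ &\ 1.401\ &\ 1.293\ &\ 1.160\ \\ \hline
$k$&10&11&12&13&14&15\\
$c_k$&1.032&0.931&0.859&0.805&0.764&0.735
\end{tabular}
\end{center}
The signs agree with the numerical check in \cite{LS}. This proves Theorem~\ref{Tladder}.

\subsection{Periodic lattices in $d$ dimensions}

Replace each site of $\mathbb Z^d$ by a ring of $4d$ sites. Divide the ring into $2d$ pairs of adjacent sites, one pair for each bond at that site, in the same way for every ring. Replace each bond by a 2-row strip with $L$ columns, and join the two sites at each end of the strip to the two sites of the corresponding pair. The resulting lattice $\mathcal L_{d,L}$ is connected, $\mathbb Z^d$-periodic and 3-regular. For $d=2$ it can be taken to be the square-octagon lattice with each square stretched into a strip.

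\begin{theorem}\label{Tnet}
For every $d$ there is an $L_0$ such that all MD virial coefficients of $\mathcal L_{d,L}$ are positive when $L\ge L_0$.
\end{theorem}

We first show that the L-Y zeros stay bounded, uniformly in $L$ and in the size of the torus. Give dimers weight 1 and monomers weight $h$, so that the partition function is $Z(h)=h^{|\Lambda|}\Xi(h^{-2},\Lambda)$.

Let $S,S'\subset\{1,2\}$ be the sets of rows in which dimers enter a column from the left and from the right. The weight $T(S,S')$ of the column is zero if $S\cap S'\ne\emptyset$. Otherwise it is $1+h^2$, $h$ or $1$, according as $|S\cup S'|$ is 0, 1 or 2. At $h=0$ the symmetric matrix $T$ splits into the blocks
\[
\begin{pmatrix}1&1\\1&0\end{pmatrix}\ \text{on }\emptyset,\{1,2\},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{on }\{1\},\{2\}.
\]
Its eigenvalues are $\phi,-\phi^{-1},\pm1$, where $\phi$ is the golden mean. Hence, for $|h|\le h_0$ with $h_0$ small,
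\begin{equation}
T^L=\lambda_0(h)^L\bigl(\mathbf v(h)\mathbf v(h)^T+R_L(h)\bigr),\qquad \|R_L(h)\|\le Ce^{-cL},
\label{TL}
\end{equation}
where $c>0$, $\lambda_0\ne0$ and $\mathbf v$ are analytic, and $\mathbf v(0)$ is nonnegative with positive $\emptyset$ component.

A ring carries a weight $J(S_1,\dots,S_{2d})$ that is a polynomial in $h$. At $h=0$ it is nonnegative, and $J(\emptyset,\dots,\emptyset)=2$. Its contraction $J_0(h)$ with $\mathbf v(h)$ in every argument is therefore positive at $h=0$. After decreasing $h_0$, it is bounded away from zero for $|h|\le h_0$.

Insert \eref{TL} on each strip and expand, letting $F$ be the set of strips on which $R_L$ is chosen. Divide by $\lambda_0^L$ for each strip and by $J_0$ for each ring. What remains is a sum of the form (\ref{polymer}) with $\epsilon=O(e^{-cL})$. So $Z(h)\ne0$ for $|h|\le h_0$ when $L$ is large. The measure $\nu_L$ of $\mathcal L_{d,L}$ is thus supported in $[a_0,8]$, where $a_0=h_0^2$ may be taken smaller than $a$.

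Next, the 2-row function $x$ satisfies $|1/x|<1$ on the whole interval $[-8,-a_0]$. On $[-b,-a]$ this is \eref{key}. On $(-a,0)$, \eref{xnu} gives $x>1$. On $(-\infty,-b)$, \eref{xnu} shows that $x$ is negative and decreasing in $u$. At $y=-5$, \eref{uy} gives $u=-8.7$ and $x=1-8.7/4.175<-1$, so $x<-1$ on $[-8,-b)$. By continuity there is a contour $\gamma$ around $[-8,-a_0]$, leaving $0$ outside, on which $\max|1/x|<1$.

Only a fraction $O(1/L)$ of the sites of $\mathcal L_{d,L}$ lie within a given distance of a ring. Hence the moments of $\nu_L$ converge to those of the 2-row lattice, and the corresponding functions $x_L$ converge to $x$ uniformly on $\gamma$. For some $\vartheta<1$ and all large $L$ we then have
\[
|x_L^{-k}-x^{-k}|\le k\vartheta^{k-1}|x_L^{-1}-x^{-1}|\qquad\text{on }\gamma .
\]
By \eref{gap}, the coefficients $c_k$ of $\mathcal L_{d,L}$ converge to those of the 2-row lattice \emph{uniformly in $k$}. Theorem~\ref{Tnet} now follows from the lower bound $0.03$ in Theorem~\ref{Tladder}.

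\subsection{Arbitrary regular lattices}

\begin{theorem}\label{Torder}
(i) For all sufficiently large $q$, on every $q$-regular finite graph or periodic lattice,
\[
B_j>0\qquad\text{for }j\le\tfrac1{27}\,q^{1/3}\ln q .
\]
(ii) There is an absolute constant $A$ with the following property. For every $d\ge1$ and all $q\ge q_0(d)$, some connected $\mathbb Z^d$-periodic $q$-regular lattice has $B_j<0$ for some $j\le Aq^{1/3}\ln q$.
\end{theorem}

For (i), take $\delta=7q^{-1/3}$ in \eref{ckq}:
\begin{equation}
|c_k-2|\le5kq^{-2/3}\bigl(1-8.75\,q^{-1/3}\bigr)^{-k-1}.
\label{ckq2}
\end{equation}
For $k\le\frac1{27}q^{1/3}\ln q$ the right side is at most $q^{8.75/27-1/3+o(1)}$, which tends to zero. So throughout this range the coefficients are positive, and in fact $B_j=(1+o(1))2^j/j$ uniformly for $j\ge2$.

Part (ii) is proved in Appendix~\ref{appB}. It shows that the conjecture of \cite{BFP} needs some hypothesis beyond regularity if it is to hold past order $q^{1/3}\ln q$. Violations of a finite-volume analog of the conjecture on narrow cylinders were already observed in \cite{BFP}.

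\appendix

\section{The density on the zeros of the 2-row lattice}
\label{appA}

Let $\mathcal D$ be the region $|y|^{-2}+2|y+1|^{-2}<1$, including $y=\infty$. For distinct finite points $y\in\mathcal D$ and $y'\in\overline{\mathcal D}$,
\[
\frac{u(y)-u(y')}{y-y'}=1-\frac1{yy'}-\frac2{(y+1)(y'+1)}\ne0
\]
by the Cauchy-Schwarz inequality. So $u$ is one-to-one on $\mathcal D$, and $u(\mathcal D)$ is disjoint from $u(\partial\mathcal D)$. Also $\im u=(1-|y|^{-2}-2|y+1|^{-2})\im y$, so $u$ is real on $\partial\mathcal D$.

We parametrize $\partial\mathcal D$ by $\sigma=2|y+1|^{-2}\in(0,1)$, so that $|y|^{-2}=1-\sigma$. Define
\begin{equation}
\tau=\frac{\sigma^2}{2(1-\sigma)},\qquad G=2\sigma-(1-\tau)^2,\qquad U=5+2\tau-\frac2\sigma .
\end{equation}
From $|y+1|^2-|y|^2=2\re y+1$ we find
\begin{equation}
\sigma(\re y+1)=1-\tau,\qquad \sigma^2(\im y)^2=G,\qquad u=2\re y-3+\sigma=-U .
\end{equation}
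The allowed values of $\sigma$ are those with $G\ge0$. The function $(1-\tau)/\sqrt{2\sigma}$ is decreasing, exceeds $1$ at $\sigma=0.386$, and is below $-1$ at $\sigma=0.85$. The allowed values therefore form a closed interval inside $(0.386,0.85)$, and $\mathcal D$ is the exterior of a simple closed curve. Since $U$ increases with $\sigma$, it ranges over an interval $[a,b]$ with
\[
a>U(0.386)>0.06,\qquad b<U(0.85)<8 .
\]

It follows that $u$ maps $\mathcal D$ conformally onto the complement of $[-b,-a]$. The physical branch has $y\to\infty$ as $z\to0$, so it is the inverse of this map. By \eref{uy}, $x$ is analytic off $[-b,-a]$ and equals 1 at $u=0$. By \eref{xnu} and Stieltjes inversion, $\nu$ is supported in $[a,b]$.

On $\partial\mathcal D$ we may replace the 1 in $u'=1-y^{-2}-2(y+1)^{-2}$ by $|y|^{-2}+2|y+1|^{-2}$. This gives
\[
yu'=2i\,(\im y)\Bigl(1-\frac\sigma{y+1}\Bigr),
\]
and hence
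\begin{equation}
\re(yu')=-G,\qquad |yu'|^2=4GH,\qquad
H=\frac{1-\sigma}{\sigma^2}+\frac\sigma{2(1-\sigma)}+\frac\sigma2 .
\end{equation}
Since $x=(yu'+U)/(yu')$,
\begin{equation}
|x|^2=1+\frac{U(U-2G)}{4GH},
\end{equation}
with the value $\infty$ at the ends of the cut. Thus \eref{key} follows from
\begin{equation}
(8+H)G\le4U .
\label{GU}
\end{equation}
This inequality also gives $\re(yu'+U)=U-G>0$. So $1/x=yu'/(yu'-u)$ has no pole on $\partial\mathcal D$, and it is continuous up to the cut.

It remains to prove \eref{GU}. The function $H$ is convex. At $\sigma=0.386$, $0.52$, $0.79$, $0.85$ it is less than $4.63$, $2.58$, $2.62$, $3.47$ respectively. So $H\le24/5$ throughout, and $H\le8/3$ on $[0.52,0.79]$. It is therefore enough to have $P_1\ge0$ on $[0.52,0.79]$ and $P_2\ge0$ on the rest of $[0.386,0.85]$, where
\begin{align*}
P_1&=3U-8G=23-6/\sigma-16\sigma-10\tau+8\tau^2,\\
P_2&=5U-16G=41-10/\sigma-32\sigma-22\tau+16\tau^2 .
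\end{align*}
On each of four intervals we bound the relevant function below by a concave function of $\sigma$ that is positive at both endpoints. Note that $\tau$ is increasing and convex.
\begin{center}\small
\begin{tabular}{c|c|c|c}
interval&inequality used&concave lower bound&endpoint values exceed\\ \hline
$[0.386,0.52]$&$16\tau^2\ge6.4\tau-0.64$&$P_2\ge40.36-10/\sigma-32\sigma-15.6\tau$&$0.20,\ 0.09$\\
$[0.52,0.72]$&$8\tau^2-10\tau\ge-25/8$&$P_1\ge19.875-6/\sigma-16\sigma$&$0.01,\ 0.02$\\
$[0.72,0.79]$&$8\tau^2-10\tau\ge-2.41$&$P_1\ge20.59-6/\sigma-16\sigma$&$0.73,\ 0.35$\\
$[0.79,0.85]$&$16\tau^2-22\tau\ge0$&$P_2\ge41-10/\sigma-32\sigma$&$3.0,\ 2.0$
\end{tabular}
\end{center}
The last two rows use $\tau>0.925$ and $\tau>11/8$ respectively. This proves \eref{GU}.

\section{Optimality of the order $q^{1/3}\ln q$}
\label{appB}

Let $n=q+1$. At each point $\mathbf r\in\mathbb Z^d$ place a copy of the complete graph $K_n$, which we call a cell. In each cell remove $d$ disjoint edges $a_ib_i$, and join $b_i$ in the cell at $\mathbf r$ to $a_i$ in the cell at $\mathbf r+\mathbf e_i$. For large $q$ this lattice is connected and $q$-regular.

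Put $m=\lfloor\frac12A_0q^{1/3}\ln q\rfloor$, where $A_0\ge1$ is an absolute constant chosen below. Suppose that $c_0,\dots,c_{2m}\ge0$. We shall reach a contradiction for large $q$, which proves Theorem~\ref{Torder}(ii) with $A=A_0+1$. We work on a torus $\Lambda$ large enough to reproduce these coefficients. All estimates are uniform in its size.

The idea is that nonnegative coefficients cannot be large, so that a truncated virial series represents $\ln z$ accurately near $x=-1$. But in that region two different fugacities have the same density.

\subsection{Nonnegative coefficients are small}

We first extend \eref{xest} closer to the unit circle on the side $\re s\ge0$. Let $1/2\le|s|\le1-q^{-3/8}$ and $\re s\ge0$. Then $\re\omega\ge1/2$ and $\re h\ge\delta/2$. For large $q$, \eref{self} gives $|e_v|\le2/(q\delta)\le\frac12\re h$.

We measure deviations with the convex function $\Phi(g)=|g-\omega|^2/\re g$, as in the hyperbolic estimates of \cite{FHS}. We have
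\[
\Phi(g_v)=|s|\,\frac{|1/g_v-1/\omega|^2}{\re(1/g_v)}
\le|s|\,\frac{|(Dg)_v-\omega+e_v|^2}{\re(Dg)_v+\frac12\re h}
\le|s|\Bigl(\max_w\Phi(g_w)+\frac{2|e_v|^2}{\re h}\Bigr),
\]
where the last step uses the Cauchy-Schwarz inequality and convexity. Hence $\max_v\Phi(g_v)\le16/(q^2\delta^4)\le16q^{-1/2}$, and so $\eps_v=O(q^{-1/4})$. Averaging \eref{epseq} and using $|1+s|\ge1$, we get
\begin{equation}
x=s+O(q^{-1/2})
\label{right}
\end{equation}
in this region.

By \eref{cauchy},
\begin{equation}
4^{-k}\sum_{j=0}^{2k}\binom{2k}jc_j=\frac1{2\pi i}\oint\Bigl(\frac{1+1/x}2\Bigr)^{2k}\frac{dz}z .
\label{binom}
\end{equation}
We integrate over the left half of $|s|=1-7q^{-1/3}$, the right half of $|s|=1-q^{-3/8}$, and the two segments of the imaginary axis joining them. On the left half and on the segments, Eqs.~(\ref{xest}) and (\ref{right}) give $|1+1/x|/2\le2^{-1/2}+o(1)$. On the right half, $|1+1/x|/2\le1+2q^{-3/8}$. For $k\le m$ the power in \eref{binom} is therefore at most $1+o(1)$ in modulus, while $\oint|dz/z|=O(\ln q)$.

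All terms on the left of \eref{binom} are nonnegative, and $c_k$ has weight at least $1/(2k+1)$. So for large $q$
\begin{equation}
0\le c_k\le q,\qquad k\le m .
\label{poly}
\end{equation}

\subsection{The density near the edge of the zeros}

Put $z=-Y^{-2}$ with $Y=2\sqrt n+n^{-1/6}\xi$. Then $\Xi(z,K_n)=Y^{-n}\mathrm{He}_n(Y)$, where $\mathrm{He}_n$ is the monic Hermite polynomial for the weight $e^{-Y^2/2}$ \cite{HL}. By the Plancherel-Rotach formula (Theorem 8.22.9 of \cite{Szego}), $e^{-Y^2/4}\mathrm{He}_n(Y)$, divided by a constant depending on $n$, converges to the Airy function $\Ai(\xi)$ uniformly on compact subsets of $\mathbb C$. For $K_n$ we have $x=1-Y\mathrm{He}_n'/(n\,\mathrm{He}_n)$, and hence
\begin{equation}
x=-1+2n^{-1/3}\bigl(f(\xi)+o(1)\bigr),\qquad f=-\Ai'/\Ai,
\label{airy}
\end{equation}
uniformly on compact sets that avoid the zeros of $\Ai$.

The same formula holds for $\Lambda$. To see this, regard $\Lambda$ as a union of intact cells with extra edges: the edges between cells, with fugacity $z$, and second copies of the removed edges, with fugacity $-z$. Then
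\[
\Xi(z,\Lambda)=\sum_F\prod_{e\in F}(\pm z)\prod_{\text{cells}}\Xi(z,K_{n-j}),
\]
where $F$ runs over sets of disjoint extra edges, and $j\le2d$ is the number of sites of the cell covered by $F$.

The ratio $\Xi(z,K_{n-1})/\Xi(z,K_n)$ is the value of $1-x$ for $K_n$, which is bounded by \eref{airy}. Replacing $n$ by $n-j$ at fixed $z$ shifts $\xi$ by $O(n^{-1/3})$. So all the ratios $\Xi(z,K_{n-j})/\Xi(z,K_n)$ are bounded on the compact sets above. Since $z=O(1/n)$, \eref{polymer} shows that the extra edges change $\ln\Xi$ by an analytic function of $\xi$ of size $O(1/n)$ per cell. A cell has $n$ sites and $z\,d/dz=O(n^{2/3})\,d/d\xi$. By Cauchy's estimate $x$ changes by $O(n^{-4/3})$, so \eref{airy} holds for $\Lambda$.

Recall that the zeros of $\Ai$ are simple and negative, and that $f(\xi)\sim\sqrt\xi$ as $\xi\to\infty$ in $|\arg\xi|\le3\pi/4$. Fix $\xi_0>0$ and a closed disk $\mathcal B$ about it on which $\re f>9$ and $\re\sqrt\xi>9$. Between the first two zeros of $\Ai$ the function $f$ takes every real value, so there is a point $\xi_1<0$ with $f(\xi_1)=f(\xi_0)$.

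Airy's equation gives $f'=f^2-\xi$. Along a vertical ray $\xi=\xi_i+it$, $t\ge0$, this implies
\[
\frac{d}{dt}\re f=-2\,(\im f)\re f+t .
\]
Thus $\re f$ stays positive on the rays above $\xi_0$ and $\xi_1$. It is also positive on a sufficiently high horizontal segment joining them. We can therefore fix a bounded domain $\Omega$, containing $\mathcal B$ and $\xi_1$, on whose closure $\Ai\ne0$ and $\re f>0$. By \eref{airy}, $|x|<1$ on $\Omega$ for large $q$.

\subsection{The contradiction}

On $\Omega$ we have $qz/x\to1/4$ uniformly. Using the principal logarithm, define the analytic function
\begin{equation}
\Psi(\xi)=\ln\frac{qz}x-\sum_{k=1}^m\frac{c_k}kx^k .
\end{equation}
By \eref{poly}, $|\Psi|\le q^2$ on $\Omega$.

On $\mathcal B$, \eref{szmap} gives $s=-1+2n^{-1/3}(\sqrt\xi+o(1))$, so $|s|\le1-17q^{-1/3}$. On that whole disk in the $s$ plane, $|x|\le1-16q^{-1/3}$ by \eref{xest} and the maximum principle. The series $\sum_{k\ge1}c_kx^k/k$ converges there by \eref{ckq2}, and by \eref{ck} and analytic continuation its sum is $\ln(qz/x)$. This logarithm is real for real $s$, so it is the principal one on $\mathcal B$. Hence $\Psi$ is the tail of the series, and \eref{ckq2} gives
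\[
|\Psi|\le O(q^{1/3})\,e^{-7mq^{-1/3}}\le q^{-3A_0}\qquad\text{on }\mathcal B .
\]

By the two-constants theorem there is a $\kappa\in(0,1)$, depending only on $\Omega$, $\mathcal B$ and $\xi_1$, such that
\[
|\Psi|\le\bigl(\sup_{\mathcal B}|\Psi|\bigr)^\kappa\bigl(\sup_\Omega|\Psi|\bigr)^{1-\kappa}\le q^{2-3A_0\kappa}
\]
on a fixed neighborhood of $\xi_1$. Choose $A_0=1/\kappa$. Then $|\Psi|\le1/q$ at $\xi_0$ and near $\xi_1$.

By \eref{airy} and Hurwitz's theorem there are points $\xi_1'\to\xi_1$ with $x(\xi_1')=x(\xi_0)$ exactly. At these points
\[
\Psi(\xi_0)-\Psi(\xi_1')=\ln\frac{z(\xi_0)}{z(\xi_1')}=\bigl(\xi_1-\xi_0+o(1)\bigr)n^{-2/3}.
\]
For large $q$ this exceeds $2/q$ in modulus, a contradiction. Hence $c_k<0$ for some $k\le2m$.

\end{document}
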